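# FLARE: Flagged Lattice Surgery with Adaptive Recovery for Pauli-based Quantum Computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Surface-code compilers for Pauli-based computation lower the logical error rate by dividing a tile budget between routing and magic-state factories. SPARO reports a reduction of 51.11% on a 433-qubit adder in this way. However, if a tile fails with probability $q$ per time step, every such allocation still fails with probability about $nq$ per step on $n$ qubits.

We introduce FLARE, which spends the spare tiles on an outer code and computes directly on the encoded qubits. FLARE uses a planar block of $1.5n+O(\log n)$ ordinary tiles and keeps pace with one 15-to-1 factory. In the tile-level fault model, we prove that it fails with probability $O(q+n^2q^2\log n)$ per operation, even though its long ancilla paths cause correlated errors. For small $q$, this is a factor $\Omega(n)$ below any unprotected sequential schedule. A variant with constant slowdown has no term linear in $q$.

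For the 433-qubit adder and $q\le10^{-7}$, FLARE uses 761 tiles instead of 881 and reduces the error of the static Intermediate layout by at least 95%. All results are analytical.

## 1 Introduction

In Pauli-based computation (PBC), a quantum algorithm becomes a sequence of Pauli product measurements (PPMs), which a surface-code processor executes by lattice surgery [2]. Kan et al. modeled the logical errors of this process and built SPARO, which assigns spare tiles to whichever of routing and distillation is the bottleneck [1]. O3LS later improved layout search and scheduling [3]. These systems reduce the number of places where a logical fault can occur, but each fault remains fatal.

An outer code can make such faults correctable. Yoked surface codes do this for memory [4–6]. Computation is harder, because one fault in an ancilla path can corrupt hundreds of patches, and because each non-Clifford rotation needs a trustworthy outcome before it can finish.

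FLARE overcomes both obstacles with four PPMs per rotation. It contributes:

- **Detection at constant cost.** The PPMs that drive the computation also detect single faults before they can corrupt an outcome, outside a constant-size port. This includes faults that spread to many patches.
- **An error rate independent of $n$ at first order.** The leading failure term is $50q$ per operation, for PPMs of any weight (Theorem 1). Distilling inside the outer code removes this term too (Theorem 2).
- **A comparison at equal budget.** On SPARO's largest benchmark and for $q\le10^{-7}$, our upper bound lies below a lower bound on every allocation SPARO can choose.

## 2 Background

### 2.1 Pauli-based Computation

A circuit acts on $|0^n\rangle$ with $T$ rotations $e^{-i\pi P/8}$ about known Pauli axes $P$, and ends with at most $n$ PPMs. Each rotation consumes a magic state $|0\rangle+e^{i\pi/4}|1\rangle$.

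For a binary vector $a$, we write $X^a$ and $Z^a$ for the corresponding $X$-type and $Z$-type operators. The all-ones vector is $\mathbf 1$.

### 2.2 Tile-Based Computation

We use the following rules of Litinski [2], as SPARO does.

- Preparing or measuring a patch in the $X$ or $Z$ basis takes no time.
- Any product of edge operators adjacent to an ancilla path can be measured in one step.
- Rotating a patch takes three steps and one adjacent free tile.
- Measuring a patch in the $Y$ basis takes two steps. We allot it six tiles.
- A 15-to-1 factory occupies 11 tiles and produces one state per 11 steps.

Pauli corrections are tracked in software, and classical processing is instantaneous.

### 2.3 Logical Error Model

A *location* is one tile during one step. Each location is faulty independently with probability at most $q$. This is the independence assumption of [1], and it gives the linear growth of PPM error with path length observed there.

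SPARO counts every fault as a failure. Since we correct faults, we must also say what they do. Our ancilla path, the *bus*, is a horizontal line with patches above and below. An adversary chooses the effect of each fault from this list.

- **(F1)** A tile holding a patch applies any Pauli to that patch, before or after the step's operation.
- **(F2)** A bus tile active in a measurement of $M$ may flip the outcome. It may also apply either the factor of $M$ on one adjacent patch, or a *hook*. A hook is the restriction of $M$ to all patches right of the tile, together with any subset of the two patches in its column.

These are the effects of a logical error string joining two boundaries of the merged patch; compare [4]. In addition, each delivered magic state is faulty independently with probability at most $\varepsilon$.

## 3 Challenges and Opportunities

### 3.1 Challenge: The Error Floor of Resource Allocation

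Suppose $n$ qubits stay in bare patches for $S$ steps, each failing with probability $q$ per step. The error formula of [1] then gives

$$p_L\ \ge\ 1-(1-q)^{nS}. \tag{1}$$

With $N_F$ factories supplying states during the run, $S\ge 11T/N_F$. If at most one magic state is consumed per step, $S\ge T$. The latter bound holds for any number of factories when consecutive rotation PPMs anticommute. For such circuits, no allocation gets below about $nq$ per rotation.

### 3.2 Challenge: Outer Codes During Active Computation

A hook can have weight $\Theta(n)$, so code distance alone does not protect against it. Locating an error among $n$ patches also takes $\Omega(\log n)$ check measurements. Paying this before every rotation would slow the whole computation.

### 3.3 Opportunity: Detect Always, Locate Rarely

A PPM has only $O(n)$ possible hooks, so $O(\log n)$ random checks can tell them apart. Merely noticing that a fault has occurred takes just two checks of each type. FLARE folds those checks into the logical measurements and reads the full syndrome only after an alarm.

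## 4 FLARE

### 4.1 Architectural Layout

Fix an integer $r\ge1$, and let $N$ be the least even integer with $N\ge n+2r+3$. FLARE extends the compact block [2] on which SPARO's Minimal layout is based:

```
 .  .  c0 | λ1 λ3 | code ... code | ρ1 ρ3
 .  m  ============== bus ===============
 .  .  c1 | λ2 λ4 | code ... code | ρ2 ρ4
```

The *block* consists of $N$ code patches and eight flag patches $\lambda_i,\rho_i$. The *port* consists of helpers $c_0,c_1$ and a patch $m$ that receives magic states. The six leftmost tiles are used to measure $m$ in the $Y$ basis. Excluding the factory, the tile count is

$$A=\tfrac32N+21 .$$

Port patches always turn a $Z$ edge to the bus. Block patches turn either all their $X$ edges or all their $Z$ edges to the bus. A *switch* between the two takes six steps, three for each row.

### 4.2 Outer Code

The flags form four Bell pairs, with stabilizers

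$$\Phi_i^X=X_{\lambda_i}X_{\rho_i},\qquad \Phi_i^Z=Z_{\lambda_i}Z_{\rho_i}.$$

For the code patches, let $k=N-2r-2\ge n+1$. Choose a uniformly random pair of dual bases of $\mathbb F_2^N$,

$$(g_0,\dots,g_r;\ f_0,\dots,f_r;\ v_1,\dots,v_k),\qquad (g_0^*,\dots,g_r^*;\ h_0,\dots,h_r;\ w_1,\dots,w_k),$$

subject to $g_0=h_0=\mathbf 1$. This is possible because $N$ is even. The stabilizer generators are $X^{g_i}$ and $Z^{h_i}$. The logical operators are $\bar X_j=X^{v_j}$ and $\bar Z_j=Z^{w_j}$.

We represent $\bar X^u$ by the vector $g_1+\sum_ju_jv_j$, and $\bar Z^u$ by $h_1+\sum_ju_jw_j$. The construction is symmetric in $X$ and $Z$, so we often treat only one type.

### 4.3 Compilation Pipeline

Following [14], we keep one extra logical qubit in the $+1$ eigenstate of $Y$. Two initial rotations about $-X$ prepare it.

Multiplying an axis by this $Y$ when necessary makes its number of $Y$ factors even. Every axis is then $P=\sigma FG$, where $\sigma=\pm1$ and $F,G$ commute. One of $F,G$ is $X$-type and the other is $Z$-type, in whichever order we like.

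**Lemma 1** (after [14, 15]). *Prepare a helper $c$ in $|+\rangle$ and $m$ in the magic state. Measure $FZ_c$ and then $GZ_cZ_m$, with outcomes $s_1,s_2$, and then measure $X_c$. Put $s=\sigma s_1s_2$. Measure $m$ in the $X$ basis if $s=1$, and in the $Y$ basis otherwise. This applies $e^{-i\pi P/8}$ up to a known Pauli. Without $m$, the sequence measures $P$ with outcome $s$, up to a known Pauli.*

*Proof.* The first measurement sets $Z_c=s_1F$, so the second projects onto $PZ_m=s$. Measuring $X_c$ applies $I$ or $F$.

In the eigenspace $P=p$, the qubit $m$ now has $Z_m=sp$, with amplitude proportional to $e^{-i\pi sp/8}$. If $s=1$, the $X$ measurement leaves $e^{-i\pi P/8}$ times $I$ or $P$. If $s=-1$, the $Y$ measurement multiplies $e^{i\pi P/8}$ by $e^{\mp i\pi P/4}$. Both products equal $e^{-i\pi P/8}$ up to $P$ and a phase. ∎

The computation runs in $K=T+n+3$ *cycles* of 11 steps. A cycle consists of a four-step *phase*, a switch, and one step to deliver the next magic state. Odd phases are $Z$-type and even phases are $X$-type.

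Phase $j$ has two *slots*. The first performs the second measurement of operation $j-1$. The second performs the first measurement of operation $j$, using the other helper. An empty slot measures the identity.

The two slots commute, since they have the same type on the block. They also involve different port patches. The port measurements of operation $j-1$ can therefore wait until the phase ends, and they run during the switch. Commuting the resulting Pauli corrections past the second slot only changes the sign of its outcome.

### 4.4 Alarms and Recovery

Consider a $Z$-phase whose slots have representatives $a,a'$ and port factors $O,O'$. Put

$$(a_1,a_2,a_3,a_4)=(a,\ a+\mathbf 1,\ a',\ a'+\mathbf 1),\qquad (O_1,O_2,O_3,O_4)=(O,O,O',O').$$

Step $i$ of the phase measures

$$M_i=Z^{a_i}\,\Phi_i^Z\,O_i .$$

Each slot is thus measured twice, on disjoint sets of block patches. The products

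$$\Delta=M_1M_2=Z^{\mathbf 1}\Phi^Z_1\Phi^Z_2,\qquad \Delta'=M_3M_4=Z^{\mathbf 1}\Phi^Z_3\Phi^Z_4$$

are stabilizers. An *alarm* is raised if either slot gives two different outcomes. If there is no alarm, the outcomes are accepted.

To describe recovery, call a set of code patches a *tail* if it consists of all code columns right of some column, plus a subset of that column. There are $3N/2+1$ tails. Let $b_1,\dots,b_4$ be the vectors of the preceding $X$-phase. The *elementary* $X$ errors are:

- $X$ on one block patch;
- the *proper hooks* $X^{b_i|_J}X_{\rho_i}$, where $J$ is a tail and $b_i|_J\ne b_i$.

After an alarm, FLARE inserts a *recovery* of $r+7$ steps.

1. Measure the $r+1$ code checks $Z^{h_i}$ and the four flag checks $\Phi^Z_i$.
2. If only code checks are violated, undo a single-patch error with that syndrome.
3. If only $\Phi_i^Z$ is violated, apply $X_{\rho_i}$.
4. If $\Phi_i^Z$ and some code check are violated, undo a proper hook of $b_i$ with that syndrome.
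5. Measure $M_1$ and $M_3$ again, and accept these outcomes.

Some locations are not protected. A location is *exposed* if it is one of the following:

- a live helper;
- the patch $m$ during a phase, or any of the six tiles during its $Y$ measurement;
- an active bus tile left of the code columns;
- an active bus tile in a code column, when the measured vector vanishes on all earlier code columns.

Any other fault in a cycle produces at most one elementary error of each type. A bus fault produces at most one error and one outcome flip.

A code-patch error is *ambiguous* if another code-patch error has the same syndrome. A proper hook is ambiguous if a different proper hook of the same measurement has the same syndrome. A location is ambiguous if it can produce an ambiguous error.

**Lemma 2.** *Averaged over the code, a cycle has at most $48\frac13$ exposed locations and at most $56AN2^{-r}$ ambiguous locations. A given code-patch error is ambiguous with probability at most $N2^{-r}$.*

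*Proof.* Let $b$ be one of the measured $X$-type vectors. The distribution of the bases is invariant under invertible maps that fix $\mathbf 1$ and preserve parity, and these maps act transitively on admissible bases.

Take any even vector $b\notin\{0,\mathbf 1\}$, and any $h_1,\dots,h_r\in U=\{\mathbf 1,b\}^\perp$ that are linearly independent together with $\mathbf 1$. Such data always extend to admissible bases. Hence $b$ is uniform among such vectors. Given $b$, the tuple $(h_1,\dots,h_r)$ is uniform among such tuples.

Fix $b$ and a vector $e\notin\operatorname{span}\{\mathbf 1,b\}$. If $e$ has odd weight, $h_0$ detects it. Otherwise $e^\perp\cap U$ is a hyperplane of $U$ containing $\mathbf 1$, so

$$\Pr[\,h_1\cdot e=\dots=h_r\cdot e=0\,]=\prod_{i=1}^r\frac{|U|/2-2^i}{|U|-2^i}\le2^{-r}. \tag{2}$$

The same argument without conditioning on $b$ applies to any $e\notin\{0,\mathbf 1\}$. Taking $e$ of weight two gives the claim about code-patch errors.

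*Ambiguous hooks.* Fix a tail $J$. The difference $e$ between its hook and a different proper hook with tail $J'$ is nonzero and supported within $b$. So (2) applies unless $e=b$.

If $e=b$, the tails cannot be nested, since the larger would contain all of $b$. They therefore differ only in the partial column of $J$, and $b$ is the weight-two vector on that column. This has probability $1/(2^{N-1}-2)\le2^{-r}$. A given hook is thus ambiguous with probability at most $(3N/2+1)2^{-r}\le2N2^{-r}$.

A cycle has $11A$ locations. At most $4A/3$ of them are active bus tiles, each with at most six possible errors. Every other location has at most two. This makes fewer than $28A$ pairs of a location and an error, which gives the second bound.

*Exposed locations.* Each cycle starts one helper, which lives for at most 15 steps. The patch $m$ contributes $4+12$ locations, and the three leftmost bus tiles contribute 12.

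The vector $b$ vanishes on the first $t\ge1$ code columns with probability at most $4^{-t}$. Each of the four measurements therefore exposes at most $\sum_{t\ge0}4^{-t}=4/3$ further tiles on average. The total is $15+16+12+16/3=48\frac13$. ∎

Let $W=2r+40$.

**Lemma 3.** *Suppose the state is error-free and a fault occurs in cycle $j$, at a location that is neither exposed nor ambiguous. Suppose no other fault occurs in the $W$ steps starting there. Then every accepted outcome is correct, and the state is error-free again within those steps, unless the computation has already ended.*

*Proof.* The actual state is a Pauli error $E$ times an ideal state. Apart from a flip, an outcome differs from its ideal value exactly when $E$ anticommutes with the measured operator. A $Z$-phase and its recovery see only the $X$ part of $E$, so the two types can be treated separately.

*An elementary $X$ error present at the start of a $Z$-phase raises the alarm.* An error on a code patch anticommutes with both $\Delta$ and $\Delta'$. A flag error or a proper hook acts on exactly one flag patch. It therefore anticommutes with

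$$\Delta\Delta'=\Phi^Z_1\Phi^Z_2\Phi^Z_3\Phi^Z_4,$$

and hence with one of $\Delta,\Delta'$.

*Without an alarm, the outcomes are correct.* A single outcome flip raises the alarm. The only other possibility is an $X$ error on one block patch that arises during the phase. That patch lies in the support of at most one of $M_1,M_2$, and of at most one of $M_3,M_4$. Had the error changed any outcome, it would have raised the alarm.

*After an alarm, the outcomes are correct.* Recovery is fault-free, so it reads the true syndrome. Any $X$-type hook comes from the immediately preceding phase, because it is detected at the first opportunity. As the error is unambiguous, recovery removes it up to a stabilizer. The ideal state is already a joint eigenstate of $M_1$ and $M_3$, so measuring them again returns their ideal outcomes.

Each type of error is thus removed by the end of phase $j+2$ and its recovery. The fault causes at most two recoveries: one for each type under (F1), or one for the flip and one for the error under (F2). This takes at most $11+11+4+2(r+7)=W$ steps. ∎

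### 4.5 State Preparation

Start all block patches in $|0\rangle$. Measure the following list twice:

$$\Phi_1^X,\dots,\Phi_4^X,\quad X^{g_0}\Phi^X_1,\dots,X^{g_r}\Phi_1^X .$$

Fix the signs with a $Z$-type Pauli, and switch. This takes $2r+16$ steps. Restart if the two rounds disagree or if phase 1 raises an alarm.

**Lemma 4.** *Suppose there is one fault during these $2r+16$ steps and none in phase 1. Then either FLARE restarts, or it holds the encoded $|0^k\rangle$ with at most a $Z$ error on one patch.*

*Proof.* A flip makes the rounds disagree. An $X$ error on one patch raises the alarm in phase 1. A hook either is the identity, is the whole measured operator, or acts on exactly one flag patch. It acts trivially in the first two cases and raises the alarm in the third.

Now suppose a $Z$ error occurs on one patch and the rounds agree. If it occurred in the first round, it commutes with everything measured before it, so it is absorbed by the initial $|0\rangle$. Otherwise it commutes with everything measured after it, so it can be moved to the end. ∎

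## 5 Evaluation

### 5.1 Logical Error Rate

We say that a run *fails* unless all its accepted outcomes agree with those of an ideal run. The failure probability therefore bounds the total variation error of the output.

**Theorem 1.** *Let $r$ be the least integer with $2^r\ge56AN$, so that $r=2\log_2n+O(1)$ and $A=1.5n+O(\log n)$. For every PBC circuit, averaged over the outer code, FLARE fails with probability*

$$p_L\ \le\ (50K+r)\,q\ +\ (11K+4.5W)\,WA^2q^2\ +\ (T+2)\,\varepsilon. \tag{3}$$

*Outside the failure event, it runs in $11K+2r+16$ steps, plus at most $W$ steps per fault.*

*Proof.* We bound four bad events.

(a) *A magic state is faulty.* This has probability at most $(T+2)\varepsilon$.

(b) *A fault hits an exposed or ambiguous location, or the first preparation attempt suffers an ambiguous $Z$ error.* By Lemma 2 and the choice of $r$, the cycles contribute at most $50Kq$. Preparation contributes at most $(2r+16)AN2^{-r}q\le rq$.

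(c) *Two faults occur in the first $3W$ steps.* This has probability at most $(3WAq)^2/2$.

(d) *A fault at one of the $11AK$ regular cycle locations is accompanied by another in the $W$ steps starting there.* The time at which a location is reached depends only on earlier faults, and later faults are independent of those. So this event has probability at most $11AKq\cdot WAq$.

Suppose none of these events occurs. An attempt at preparation, including phase 1, takes $2r+20\le W$ steps. By (c) and Lemma 4, an attempt is accepted within $2W$ steps. Any error it leaves is removed within $W$ further steps, as in Lemma 3.

Now take the later faults in order. Each finds an error-free state and is corrected by Lemma 3. No fault can lie inside a recovery, because every recovery falls within $W$ steps of an earlier fault. Lemma 1 then shows that the run implements the circuit.

Summing the four probabilities gives (3). A fault causes either one restart or at most two recoveries, which gives the time bound. ∎

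Some fixed code does at least as well as the average.

To compare with (1), set $\varepsilon=0$, since SPARO's error model omits this common term. For $T\ge n$, the bound (3) is $O\big(T(q+n^2q^2\log n)\big)$. An unprotected sequential schedule has constant success probability only if $nTq=O(1)$. Throughout that regime,

$$\frac{p_L(\text{FLARE})}{p_L(\text{unprotected})}=O\!\left(\frac1n+nq\log n\right).$$

This ratio is $O(1/n)$ once $T\ge n\log n$.

The order $Tq$ is optimal among schemes that consume delivered states without further distillation. A $Z$ fault on a bare magic-state patch is undetectable in any such scheme.

### 5.2 Removing the First-Order Term

Further distillation can take place inside the outer code.

**Theorem 2.** *Let $r=\lceil\log_2(1/q)\rceil$, and suppose $\varepsilon$ and $Arq$ are below a suitable absolute constant. With $A=1.5n+3r+O(1)$ tiles, every PBC circuit can be run in $O(K+r)$ expected steps, outside a failure event of probability*

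$$O\big(K\varepsilon^3+(K+r)\,rA^2q^2\big).$$

*Proof.* Add a constant number of logical qubits, leave the helpers unused, and use two kinds of slot.

*Portless slots* measure an $X$-type or $Z$-type logical operator alone. A hook containing the whole code part of $M_i$ is then $M_i$ itself, or $M_i$ times an error on $\lambda_i$. The state has just been projected onto an eigenspace of $M_i$, so the hook is trivial or elementary. Lemma 3 therefore covers the bus tiles that were previously exposed.

*Injection slots* measure $\bar Z_jZ_m$. Measuring $m$ as in Lemma 1 then rotates logical qubit $j$ by $\pi/8$. Up to $M_i$ and a flag error, a fault at an exposed location is a fault on $m$ or an outcome flip. Its damage is thus confined to qubit $j$. Injecting once into $|+\rangle$ gives a noisy logical magic state, and injecting twice gives a noisy $Y$ eigenstate.

Portless slots prepare and measure logical qubits in the $X$ and $Z$ bases. With one ancilla qubit and three further measurements, they also perform a CNOT with many targets, or the dual gate that adds the parity of many qubits to one target.

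These operations suffice for 7-to-1 distillation of $Y$ eigenstates. Distilled $Y$ eigenstates supply the phase and Hadamard gates, which in turn allow 15-to-1 distillation of magic states. We use a standard property of both protocols [16, 17]: with ideal Clifford operations and at most two faulty inputs, a round either rejects or outputs the exact state.

An arbitrary PPM can be made with a logical helper, one controlled-$X^x$, one controlled-$Z^z$ and $O(1)$ single-qubit Clifford gates. Each circuit operation therefore needs $O(1)$ portless slots and $O(1)$ distilled states.

We prepare the $Y$ eigenstates for a 15-to-1 round beforehand, so every round lasts $O(1)$ cycles. A wrong output requires three faulty deliveries, or two faulty deliveries and a fault, or two faults. Its probability is

$$O(\varepsilon^3+\varepsilon^2Aq+A^2q^2)=O(\varepsilon^3+A^2q^2).$$

A round accepts with probability at least $1/2$, so the expected number of cycles is $O(K)$.

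Each operation draws its slots from $O(1)$ logical operators fixed in advance. By Lemma 2, ambiguous locations contribute $O(AN2^{-r}q)=O(A^2q^2)$ per operation, and $O(rA^2q^2)$ during preparation. Events (c) and (d) contribute $O((K+r)rA^2q^2)$ as before. ∎

When $\varepsilon\le q^{2/3}$, the whole computation fails only at second order in $q$. Doubling the surface-code distance would also square $q$, but would take four times the area. The constant slowdown in Theorem 2 is large, so the comparison below uses Theorem 1.

### 5.3 FLARE Benchmarked Against SPARO and the Intermediate Block

SPARO's headline benchmark has $n=433$ and $T=1536$. Theorem 1 gives $r=25$, $N=486$, $A=750$, $W=90$ and $K=1972$. With $\varepsilon=0$,

$$p_L\le 9.87\times10^4\,q+1.12\times10^{12}\,q^2 .$$

Including its factory, FLARE uses 761 tiles.

The Intermediate block has $2n+4=870$ tiles. We give it one factory, for a budget of 881. This reproduces the roughly 30% gap to the Minimal layout stated in [1]. On top of a compact block, the same budget holds at most 20 factories, which limits every SPARO allocation.

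Table 1 evaluates (1) and (3) with a common rate $q$. The baselines are charged nothing for ancilla paths or patch rotations.

**Table 1.** Analytical bounds on the logical error rate of the 433-qubit adder.

| Layout | $q=10^{-7}$ | $q=10^{-8}$ | $q=10^{-9}$ |
|---|---|---|---|
| Intermediate, $S\ge11T$ | $\ge0.518$ | $\ge7.05\times10^{-2}$ | $\ge7.28\times10^{-3}$ |
| Unprotected and sequential, $S\ge T$ | $\ge6.43\times10^{-2}$ | $\ge6.62\times10^{-3}$ | $\ge6.64\times10^{-4}$ |
| Any SPARO allocation, $S\ge11T/20$ | $\ge3.59\times10^{-2}$ | $\ge3.65\times10^{-3}$ | $\ge3.65\times10^{-4}$ |
| **FLARE** | $\le2.11\times10^{-2}$ | $\le1.10\times10^{-3}$ | $\le1.00\times10^{-4}$ |
| Reduction from Intermediate | $\ge95.9\%$ | $\ge98.4\%$ | $\ge98.6\%$ |

The last row is the counterpart of SPARO's 51.11%. The third row shows that FLARE also beats an idealized SPARO that spends every spare tile on factories and consumes states in parallel at no routing cost.

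### 5.4 Scalability

FLARE fits the Intermediate budget whenever $n\ge6r+46$, which holds from roughly 200 qubits upward. Among the benchmarks of [1], only the 433-qubit adder is that large. As $n$ grows, the relative space overhead over the Minimal layout vanishes, while the guaranteed gain grows linearly for small $q$. Compilation requires only linear algebra over $\mathbb F_2$, and decoding is a lookup among $O(n)$ candidates.

## 6 Related Work

SPARO [1] and O3LS [3] optimize layouts and schedules, and O3LS reports gains of up to an order of magnitude over earlier compilers. Both keep data in bare patches and are subject to (1).

Yoked surface codes [4] are the closest planar construction. We take from them the use of all-$X$ and all-$Z$ checks over surface-code patches. They protect memory, and they suppress hooks by stretching the surgery in time. Multi-yoked codes raise the outer distance of such memories [6], and Trident addresses the cost of verifying loaded qubits [7].

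Low et al. [5] compute on their densest storage by unloading it into ordinary patches. They also give a hot storage with a single parity check that supports fast surgery at up to 1.4 times the density. Chen et al. [8] do compute on a concatenated code of general outer distance, using enlarged shuttle buses and long-range connectivity. FLARE keeps all data encoded and uses only nearest-neighbor tiles of a single distance.

Several ingredients come from fault-tolerant circuit design.

- Delfosse and Reichardt [9] measure the all-$X$ and all-$Z$ checks first and the rest only when needed. They also combine logical measurement with error correction, taking hook-free measurement as a primitive. Berthusen et al. [10] develop adaptive extraction further.
- Flags are due to Chao and Reichardt [11]. Tansuwannont et al. [12] identify consecutive hook errors by their syndromes in cyclic codes.
- Nelson et al. [13] detect errors in small codes by measuring two flagged representatives of a logical operator.
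- Lemma 1 adapts the twist-free surgery of Chamberland and Campbell [14] and the reactive $Y$ measurement of Litinski and Nickerson [15].

The new element is the four-measurement phase, in which static Bell pairs at the ends of the bus flag the hooks and the next logical measurements read those flags. Combined with a random outer code, it gives arbitrary-weight PBC with constant time per rotation and logarithmically many extra tiles. We know of no earlier planar scheme with these guarantees.

## 7 Discussion

The theorems hold in the tile-level model of §2.3. We have not derived that model from circuit noise, and we have run no simulations. The adder bound is vacuous for $q\ge10^{-6}$, where the Intermediate layout itself fails with probability above 99.9% under (1). Reaching $q\le10^{-7}$ may require a larger distance than the $d=9$ used in [1].

FLARE matches the rate of a single factory, so layouts with several factories can be faster. Its asymptotic advantage is over sequential execution, and it shrinks for circuits that can run many rotations in parallel. It corrects one fault per window, whereas the memories in [6] and the non-planar processor in [8] allow higher outer distances. Correcting several faults per window on a plane, still at constant time per rotation, remains open here.

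## 8 Conclusion

Allocating tiles between routing and distillation leaves a logical error rate proportional to the number of qubits. FLARE shows that $O(\log n)$ of those tiles are enough to remove this dependence at first order, with no change in connectivity or code distance. With a constant slowdown, the first-order term can be removed entirely. For large sequential workloads with small $q$, an outer code is therefore a better use of spare tiles than additional routing or factories.

## References

[1] S. Kan, Z. Du, C. Liu, M. Wang, Y. Ding, A. Li, Y. Mao, S. Stein. SPARO: Surface-code Pauli-based Architectural Resource Optimization for Fault-tolerant Quantum Computing. arXiv:2504.21854.

[2] D. Litinski. A Game of Surface Codes. *Quantum* 3, 128 (2019).

[3] C. Zhu et al. O3LS: Optimizing Lattice Surgery via Automatic Layout Searching and Loose Scheduling. arXiv:2604.15099.

[4] C. Gidney, M. Newman, P. Brooks, C. Jones. Yoked surface codes. arXiv:2312.04522.

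[5] G. H. Low et al. A Denser Planar Surface Code. arXiv:2605.30455.

[6] Y. Hirai, Y. Suzuki. Multi-Yoked Surface Codes. arXiv:2610.04613.

[7] G. S. Mamak et al. Trident: Efficient Load Verification for Yoked Surface Codes using a Three-Level Memory Hierarchy. arXiv:2610.32152.

[8] Z.-H. Chen, M.-C. Chen, C.-Y. Lu, J.-W. Pan. Hierarchical Quantum Logical Processor with Amortized Long-Range Connectivity. arXiv:2606.22594.

[9] N. Delfosse, B. W. Reichardt. Short Shor-style syndrome sequences. arXiv:2008.05051.

[10] N. Berthusen, S. J. S. Tan, E. Huang, D. Gottesman. Adaptive Syndrome Extraction. arXiv:2502.14835.

[11] R. Chao, B. W. Reichardt. Quantum error correction with only two extra qubits. *Phys. Rev. Lett.* 121, 050502 (2018).

[12] T. Tansuwannont, C. Chamberland, D. Leung. Flag fault-tolerant error correction, measurement, and quantum computation for cyclic CSS codes. arXiv:1803.09758.

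[13] J. S. Nelson, A. J. Landahl, A. D. Baczewski. A small and interesting architecture for early fault-tolerant quantum computers. arXiv:2507.20387.

[14] C. Chamberland, E. T. Campbell. Universal quantum computing with twist-free and temporally encoded lattice surgery. *PRX Quantum* 3, 010331 (2022).

[15] D. Litinski, N. Nickerson. Active volume: An architecture for efficient fault-tolerant quantum computers with limited non-local connections. arXiv:2211.15465.

[16] S. Bravyi, A. Kitaev. Universal quantum computation with ideal Clifford gates and noisy ancillas. *Phys. Rev. A* 71, 022316 (2005).

[17] A. G. Fowler, M. Mariantoni, J. M. Martinis, A. N. Cleland. Surface codes: Towards practical large-scale quantum computation. *Phys. Rev. A* 86, 032324 (2012).
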